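\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\Ii}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

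\begin{center}
{\LARGE\bf Forecasting high-dimensional time series through a bottleneck: minimax rates without mixing}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study one-step forecasting of a stationary $d$-dimensional autoregression of order $r$ whose conditional mean passes through a $k$-dimensional bottleneck. The decoder is $\beta$-smooth, and the evolution is $\gamma$-smooth and Lipschitz in the root mean square norm. The encoder needs no sparse or compositional structure, and the process need not be mixing or ergodic. If $d$ is at least a fixed power of the sample size $n$, we show that the minimax excess forecast error per coordinate is
\[
n^{-\frac{2\beta}{2\beta+k}}+n^{-\frac{2\gamma}{kr}}+d^{-1},
\]
up to logarithmic factors in the last two terms and with constants free of $d$. The dimension thus enters only as an advantage. We also prove an oracle inequality in which the entropy of a class of encoder-decoder networks is divided by $nd$ instead of $n$. For additive encoders with one lag, it gives the rate of $k$-variate regression, up to a logarithmic factor, uniformly over all $d\ge1$.
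\end{abstract}

\section{Introduction}

Large systems of time series are commonly forecast by compressing the recent past into a short code and expanding this code into a prediction. In regression, the success of neural networks has been explained by compositional structure, which yields convergence exponents that do not involve the input dimension (cf. \cite{bauer}, \cite{sh}). Phandoidaen and Richter \cite{pr} brought this explanation to forecasting. They considered stationary solutions of
\begin{equation}\label{model}
X_i=f_0(X_{i-1},\dots,X_{i-r})+\eps_i\in\IR^d,\qquad f_0=f_{dec}\circ f_{enc},
\end{equation}
where the encoder $f_{enc}$ takes values in a space of small dimension $k$. Their aim was to replace the classical rate $n^{-2\beta/(2\beta+dr)}$ (cf. \cite{stone}) by one that depends only on the compressed dimension.

The exponents in \cite{pr} achieve this, but the bounds are not informative when $d$ is actually large. Their constants depend on $d$. They require the encoder to be a composition of functions of few variables. They also rely on dependence coefficients, and the mixing time of \eqref{model} can be exponential in $d$ even with Gaussian noise and an encoder that is a function of a plain average (Example \ref{ex_slow}). Lower bounds were left open.

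In this work, we determine the forecast error of \eqref{model} as a function of both $n$ and $d$. For a forecast $\hat X$ based on $X_1,\dots,X_n$, we consider the excess error at the next time point,
\begin{equation}\label{risk}
R_n(\hat X):=\frac1d\,\IE|X_{n+1}-\hat X|_2^2-\frac1d\,\IE|\eps_1|_2^2 .
\end{equation}
Our main result (Theorems \ref{thm_upper} and \ref{thm_lower}) states that for $d\ge n^a$, with any fixed $a>0$,
\begin{equation}\label{rate}
\inf_{\hat X}\ \sup\ R_n(\hat X)\ \asymp\ n^{-\frac{2\beta}{2\beta+k}}+n^{-\frac{2\gamma}{kr}}+\frac1d ,
\end{equation}
up to logarithmic factors in the last two terms. Here $\beta$ is the smoothness of the decoder and $\gamma$ that of $f_0$. The main restriction on $f_0$ is that its Lipschitz constant does not grow with $d$. All $dr$ inputs may interact, and nothing is assumed about the dependence or the stationary law. The first term in \eqref{rate} is the cost of learning the decoder. The second is the cost of learning the dynamics of the code, and it is an interpolation rate, faster than the regression rate $n^{-2\gamma/(2\gamma+kr)}$. The third bounds the entire cost of not knowing a function of $dr$ variables, and it decreases with $d$.

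Several lines of work are close to ours. Neural network rates for dependent data were sharpened under exponential mixing in \cite{ma}, \cite{kurisu}, and under polynomial mixing in \cite{deb}. In \cite{ziemann}, the mixing time is moved into a burn-in period. Han, Jana and Wu \cite{han} predict finite Markov chains without any spectral gap by averaging a sequential predictor over windows, and we use this device as well. Their argument bounds a Kullback-Leibler loss by a redundancy. In our model the redundancy per observation grows with $d$, and a large Kullback-Leibler bound does not control the squared error. For nonlinear factor models, \cite{feng} and \cite{shen} recover the common component from a wide panel. The rates in \cite{feng} assume independent factors with a density bounded from below and a decoder that is informative about them. Linear latent dynamics with high-dimensional observations are treated in \cite{zhangli}. We know of no earlier result that gives a consistent forecast uniformly over the class considered here.

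Our contributions are the upper bound in \eqref{rate}, the lower bound for each of its three terms, and an oracle inequality (Theorem \ref{thm_oracle}) which shows how structure in the encoder removes the term $1/d$. The upper bounds rest on three facts. The conditional means can be denoised along any trajectory at a cost of entropy divided by $d$. By concentration of measure, they follow an almost deterministic recursion. Finally, such a recursion can be learned sequentially at the interpolation rate, even when inputs and outputs contain arbitrary errors and the surface on which they lie is unknown. Our forecasts establish what is statistically possible, and we do not claim that they can be computed efficiently.

Section \ref{sec_model} introduces the assumptions and the forecast, and Section \ref{sec_theory} contains the main results. The three facts above are stated in Section \ref{sec_oracle}. Section \ref{sec_conclusion} concludes, and the remaining proofs are given in Sections \ref{app_upper} and \ref{app_lower}.

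We close with some notation. For $v\in\IR^d$ or $v\in\IR^{dr}$, put $\|v\|:=d^{-1/2}|v|_2$. Let $h$ map a convex subset of a finite-dimensional normed space into another normed space, let $\gamma\ge1$, and let $\ell$ be the largest integer strictly below $\gamma$. The $C^\gamma$-norm of $h$ is the smallest number that bounds the operator norms of its derivatives of orders $0,\dots,\ell$ and the $(\gamma-\ell)$-H\"older constant of its $\ell$-th derivative. Domains carry the maximum norm $|\cdot|_\infty$. By the chain rule, the $C^\gamma$-norm of a composition is bounded in terms of $\gamma$ and the $C^\gamma$-norms of its factors, whatever the dimensions are. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the parameters $k,r,\beta,\gamma,K,\sigma$ below. They never depend on $n$ or $d$.

\section{Encoder-decoder model and forecast}\label{sec_model}

Write $\IX_i:=(X_i,\dots,X_{i-r+1})$, $m_i:=f_0(\IX_{i-1})$ and $\sA_i:=\sigma(X_j:j\le i)$. The $\eps_i$ are i.i.d. and centered, and $\eps_i$ is independent of $\sA_{i-1}$. Hence
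\[
R_n(\hat X)=\IE\|\hat X-m_{n+1}\|^2 .
\]
We fix $k,r\ge1$, $1\le\gamma\le\beta$, $K\ge1$ and $\sigma>0$, and treat them as known. We assume $n\ge\max\{3,2r\}$.

\begin{assum}[Noise]\label{ass_noise}
For all $\lambda\in\IR$ and all $\varphi:\IR^d\to\IR$ that are $1$-Lipschitz with respect to $|\cdot|_2$,
\[
\IE\exp\big(\lambda\{\varphi(\eps_1)-\IE\varphi(\eps_1)\}\big)\le\exp(\lambda^2\sigma^2/2).
\]
\end{assum}

This holds for Gaussian noise whose covariance matrix has spectral norm at most $\sigma^2$, and more generally under a logarithmic Sobolev inequality (cf. \cite{ledoux}). The law of the noise is unknown and may be degenerate.

\subsection{Encoder-decoder structure and smoothness assumptions}

\begin{assum}[Bottleneck]\label{ass_bottleneck}
We have $f_0=f_{dec}\circ f_{enc}$, where $f_{enc}:\IR^{dr}\to[0,1]^k$ is measurable and each component of $f_{dec}:[0,1]^k\to\IR^d$ has $C^\beta$-norm at most $K$.
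\end{assum}

All conditional means then lie in the unknown set $\sM:=f_{dec}([0,1]^k)$. The decoder need not be injective, so $\sM$ need not be a manifold. Since the encoder is not identifiable, we put the remaining smoothness condition on $f_0$. Let $\sG$ be the set of maps $F:\IR^{dr}\to(\IR^d,\|\cdot\|)$ with $C^\gamma$-norm at most $K$ and
\begin{equation}\label{lip}
\|F(x)-F(x')\|\le K\|x-x'\|,\qquad x,x'\in\IR^{dr}.
\end{equation}

\begin{assum}[Smoothness]\label{ass_smooth}
There is $F_0\in\sG$ such that $f_0(x)=F_0(x)$ for all $x=(x_1,\dots,x_r)$ whose blocks $x_l\in\IR^d$ are within $\|\cdot\|$-distance $2\sigma$ of $\sM$.
\end{assum}

The assumption holds in particular if $f_0\in\sG$. It is no contraction condition, because $K$ may be large. We denote by $\sP_d$ the set of laws of all stationary solutions of \eqref{model} that satisfy Assumptions \ref{ass_noise}--\ref{ass_smooth}.

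\begin{ex}[Encoders]\label{ex_enc}
Combined with a decoder as in Assumption \ref{ass_bottleneck}, the following encoders satisfy Assumption \ref{ass_smooth}, after enlarging $K$ by an amount free of $d$.
\begin{itemize}
\item[(1)] Additive encoders $f_{enc}(x)=\frac1d\sum_{j=1}^dg_j(x_j)$, where $r=1$ and the $g_j:\IR\to[0,1]^k$ have $C^\beta$-norm at most $K$. Here $\gamma=\beta$. Up to normalization, this is the first example in \cite{pr}.
\item[(2)] Networks of bounded depth and width $dr$ whose activation function has bounded $C^\gamma$-norm and whose weight matrices have bounded absolute row and column sums, followed by $k$ averages over the last layer.
\item[(3)] For $\gamma=1$, every encoder with Euclidean Lipschitz constant at most $Kd^{-1/2}$.
\end{itemize}
Condition \eqref{lip} excludes, for large $d$, a code that reacts strongly to a single coordinate. Such encoders are allowed in \cite{pr}, so neither model contains the other.
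\end{ex}

\subsection{The role of mixing}

In \cite{pr}, an estimator $\hat f$ of $f_0$ is evaluated on an independent copy of the process. Without the weight function used there, the excess error is $\IE D(\hat f)$, where
\[
D(f):=\IE\|f(\IX_r)-f_0(\IX_r)\|^2 .
\]
The next example shows why we use \eqref{risk} instead, and why we avoid mixing conditions.

\begin{ex}[Exponentially slow mixing]\label{ex_slow}
Let $r=k=1$, $d$ even and $\eps_i\sim N(0,I_d)$, and rescale the code to $[-1,1]$. The decoder equals $z$ on the first $d/2$ coordinates and $\theta(1+z)$ on the others, with $\theta\in\{-1,1\}$. The encoder applies a smooth odd function $\varphi$ to the average of the first $d/2$ coordinates, where $\min\{2y,1\}\le\varphi(y)\le1$ for $y\ge0$. The codes satisfy $Z_{i+1}=\varphi(Z_i+\eta_i)$ with i.i.d. $\eta_i\sim N(0,2/d)$. By Doeblin's condition their stationary law is unique, and hence symmetric.

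The chain leaves each of the states $\pm1$ with probability at most $e^{-d/16}$ per step. From any other state it is in $\{-1,1\}$ after $L=\lceil\log_2d\rceil$ steps with probability at least $d^{-C}$, since it suffices that the noise pushes outward by $d^{-1/2}$ at each step. Thus $q=\IP(|Z_0|<1)$ satisfies $q\le q(1-d^{-C})+Le^{-d/16}$. As $d\to\infty$ with $n\le e^{d/20}$, each of the events $\{Z_1=\dots=Z_n=1\}$ and $\{Z_1=\dots=Z_n=-1\}$ therefore has probability $\frac12-o(1)$. So the mixing coefficient at lag $n-1$ stays bounded away from zero. On the second event the sample contains no information on $\theta$, so no estimator makes $\IE D(\hat f)$ tend to zero for both values of $\theta$.
\end{ex}

\subsection{The forecast}\label{sec_forecast}

We use the following result of Kolmogorov and Tikhomirov \cite{kt}. For $\delta\in(0,1]$, the ball of radius $K$ in $C^\beta([0,1]^k)$ contains a $\delta$-net in supremum norm of log-cardinality at most $C\delta^{-k/\beta}$. Take $\delta=n^{-\beta/(2\beta+k)}$, and let $\mathcal D$ be the set of maps $[0,1]^k\to\IR^d$ whose components all belong to this net. Let $\mathcal Z$ be a $d^{-1/2}$-net of $[0,1]^k$ with $\log|\mathcal Z|\le C\log(ed)$.

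\emph{Step 1 (denoising).} For $\theta=(g,z_1,\dots,z_{n+1})\in\Theta:=\mathcal D\times\mathcal Z^{n+1}$, put $\mu_t^\theta:=g(z_t)$. Define probability weights on $\Theta$ and estimates of $m_t$ by
\begin{equation}\label{weights}
w_t(\theta)\propto\exp\Big(-\frac1{4\sigma^2}\sum_{s=1}^t|X_s-\mu_s^\theta|_2^2\Big),\qquad \tilde m_t:=\sum_{\theta\in\Theta}w_t(\theta)\mu_t^\theta .
\end{equation}
Note that $\tilde m_t$ uses the current observation $X_t$.

\emph{Step 2 (interpolation).} Run the sequential rule of Proposition \ref{prop_interp} on the pairs
\[
x_t:=(\tilde m_t,\dots,\tilde m_{t-r+1}),\qquad y_t:=\tilde m_{t+1},\qquad t=r,\dots,n.
\]
Its prediction $\hat y_t$ of $y_t$ is a function of $X_1,\dots,X_t$.

\emph{Step 3 (averaging).} Apply these functions to the most recent observations:
\begin{equation}\label{cesaro}
\hat X^{ed}:=\frac1{n-r+1}\sum_{t=r}^n\hat y_t(X_{n-t+1},\dots,X_n).
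\end{equation}
As in \cite{han} (see also \cite{yb}), convexity and stationarity give
\begin{equation}\label{batch}
R_n(\hat X^{ed})\le\frac1{n-r+1}\sum_{t=r}^n\IE\|\hat y_t(X_1,\dots,X_t)-m_{t+1}\|^2 .
\end{equation}

\section{Theoretical results}\label{sec_theory}

Throughout, we abbreviate
\[
\rho_n:=\Big(\frac{\log^2n}{n}\Big)^{\frac{2\gamma}{kr}}+\frac{\log^3n}{n}.
\]

\subsection{The minimax rate}

\begin{thm}[Upper bound]\label{thm_upper}
For all $d\ge1$,
\[
\sup_{\sP_d}R_n(\hat X^{ed})\le C\Big\{n^{-\frac{2\beta}{2\beta+k}}+\Big(\frac{\log^2n}{n}\Big)^{\frac{2\gamma}{kr}}+\frac{\log(ed)}{d}\Big\}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $\theta^*$ consist of an element of $\mathcal D$ that is $\delta$-close to $f_{dec}$ and of the codes $f_{enc}(\IX_{t-1})$ rounded to $\mathcal Z$. Then $\mu_t^{\theta^*}$ is $\sA_{t-1}$-measurable, and $\|\mu_t^{\theta^*}-m_t\|\le\delta+Kd^{-1/2}$. Moreover, $\log|\Theta|\le Cd\delta^{-k/\beta}+Cn\log(ed)$ and $\delta^{-k/\beta}=n\delta^2$. Proposition \ref{prop_filter}(i) yields
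\begin{equation}\label{up1}
\IE\sum_{t=1}^{n+1}\|\tilde m_t-m_t\|^2\le Cn\Big\{\delta^2+\frac{\log(ed)}d\Big\}.
\end{equation}
Take $F$ and $\xi_t$ from Lemma \ref{lem_skeleton}, and apply Proposition \ref{prop_interp} with $x_t^\circ=(m_t,\dots,m_{t-r+1})$. The errors $u_t$ defined there satisfy
\begin{equation}\label{up2}
u_t\le v_t+\xi_t,\qquad v_t:=\|\tilde m_{t+1}-m_{t+1}\|+K\sum_{l=0}^{r-1}\|\tilde m_{t-l}-m_{t-l}\| .
\end{equation}
Since $\|\hat y_t-m_{t+1}\|\le\|\hat y_t-y_t\|+v_t$, the choice $\tau=0$ gives
\[
\sum_{t=r}^n\|\hat y_t-m_{t+1}\|^2\le C\Big\{n\rho_n+\sum_{t=r}^n(v_t^2+\xi_t^2)\Big\}.
\]
By Lemma \ref{lem_skeleton}, $\IE\xi_t^2\le C\log(ed)/d$. The claim follows from \eqref{up1}, \eqref{batch} and $\log^3(n)/n\le C\delta^2$.
\end{proof}

Stationarity was used only in \eqref{batch}. The bound on the right-hand side of \eqref{batch} holds for arbitrary initial values.

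\begin{thm}[Lower bound]\label{thm_lower}
There is $K_0=K_0(k,r,\beta,\gamma,\sigma)$ with the following property. For $K\ge K_0$ and $a>0$ there are $c>0$ and $n_0$, which may depend on $a$, such that for all $n\ge n_0$ and $d\ge n^a$,
\[
\inf_{\hat X}\sup_{\sP_d}R_n(\hat X)\ge c\Big\{n^{-\frac{2\beta}{2\beta+k}}+n^{-\frac{2\gamma}{kr}}+\frac1d\Big\}.
\]
The first and third terms are lower bounds already for $\eps_i\sim N(0,\sigma^2I_d)$. The second is a lower bound already for $\eps_i=0$.
\end{thm}

The proof is given in Section \ref{app_lower}. Together, the two theorems show that an unknown encoder and arbitrary dependence can be entirely free of cost.

\begin{cor}\label{cor_exact}
Let $\gamma=\beta$, $k(r-1)<2\beta$ and $K\ge K_0$. For $n$ large enough, uniformly in $d\ge n^{2\beta/(2\beta+k)}\log n$,
\[
\inf_{\hat X}\sup_{\sP_d}R_n(\hat X)\asymp n^{-\frac{2\beta}{2\beta+k}} .
\]
\end{cor}

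This is the rate, without logarithmic factors, for estimating the decoder from independent and directly observed codes. The condition on $r$ always holds for one lag. It also shows that additional lags do not change the rate as long as $kr<2\beta+k$.

\subsection{Structured encoders}

The term $1/d$ comes from the reaction of the code to the noise. If this reaction is described by a class of moderate size, it can be learned.

\begin{thm}[Oracle inequality]\label{thm_oracle}
Let $\sF$ be a finite set of measurable maps $f:\IR^{dr}\to\IR^d$ with $\sup_x\|f(x)\|\le K$. There is a forecast $\hat X^{\sF}$ such that for all $d\ge1$ and every law in $\sP_d$,
\[
R_n(\hat X^{\sF})\le C\log(nd)\Big\{\min_{f\in\sF}D(f)+\frac{\log|\sF|}{nd}\Big\}+C\rho_n .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_oracle}]
In Step 1, use instead $\Theta=\sF$ and $\mu_t^f=f(\IX_{t-1})$ for $t=r+1,\dots,n+1$. The sum in \eqref{weights} now starts at $s=r+1$, and $\tilde m_t:=0$ for $t\le r$. Proposition \ref{prop_filter} applies with
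\[
B\le n\min_{f\in\sF}D(f)+4\sigma^2d^{-1}\log|\sF| .
\]
In particular, $\IE\sum_tv_t^2\le C(B+1)$ for $v_t$ from \eqref{up2}.

Step 2 is unchanged. By Lemma \ref{lem_skeleton}, we can choose $\tau^2=C\log(nd)/d$ such that $\IP(\xi_t>\tau/2)\le C/n$. By \eqref{up2},
\[
u_t\Ii\{u_t>\tau\}\le2v_t+2\xi_t\Ii\{\xi_t>\tau/2\},
\]
and $\xi_t\le2K$. Let $C_1$ be the constant in Proposition \ref{prop_interp}, and put $a_t:=(\|\hat y_t-m_{t+1}\|-C_1\tau)_+$. That proposition gives
\begin{equation}\label{or1}
\IE\sum_{t=r}^na_t^2\le C(n\rho_n+B+1).
\end{equation}
Let $\Pi_t$ be the projection onto the $\|\cdot\|$-ball with center $\hat y_t$ and radius $C_1\tau$. Define
\[
\check y_t:=\sum_{f\in\sF}w_t(f)\,\Pi_t\big(f(\IX_t)\big),
\]
which is a function of $X_1,\dots,X_t$. The projection is $1$-Lipschitz and $\|\Pi_t(m_{t+1})-m_{t+1}\|=a_t$. Hence
\[
\|\Pi_t(f(\IX_t))-m_{t+1}\|\le a_t+\min\{\|f(\IX_t)-m_{t+1}\|,\,2C_1\tau\},
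\]
and by convexity
\[
\|\check y_t-m_{t+1}\|^2\le2a_t^2+C\log(nd)\sum_{f\in\sF}w_t(f)\min\Big\{\|f(\IX_t)-m_{t+1}\|^2,\frac{8\sigma^2}d\Big\}.
\]
We sum over $t$ and insert \eqref{or1} and Proposition \ref{prop_filter}(ii). Defining $\hat X^\sF$ by \eqref{cesaro} with $\check y_t$ in place of $\hat y_t$, we conclude by \eqref{batch}.
\end{proof}

\begin{rem}
Let $\sF$ consist of encoder-decoder networks with $s$ weights, each taken from a grid whose size is polynomial in $nd$. Then $\hat X^\sF$ is a weighted average of clipped network outputs, and the complexity term is at most $Cs\log^2(nd)/(nd)$. The corresponding term in the oracle inequalities of \cite{pr} is at least of order $s/n$, which is useless once the number of outputs exceeds $n$. The summand $\rho_n$ cannot be omitted: in Section \ref{sec_lb2}, a class with $\log|\sF|\le Cn$ contains $f_0$, and the error is at least $cn^{-2\gamma/(kr)}$ however large $d$ is.
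\end{rem}

\begin{cor}[Additive encoders]\label{cor_additive}
Suppose that Assumptions \ref{ass_noise} and \ref{ass_bottleneck} hold with $r=1$ and an encoder as in Example \ref{ex_enc}(1). There is a forecast $\hat X$ such that for every $d\ge1$ and every stationary solution,
\[
R_n(\hat X)\le Cn^{-\frac{2\beta}{2\beta+k}}\log^{3/2}n .
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor_additive}]
For $d>n$, use Theorem \ref{thm_upper}. Let $d\le n$, $\delta=n^{-\beta/(2\beta+k)}$ and $b:=K+\sigma\sqrt{2\log n}$. Each coordinate of $X_1$ lies in $[-b,b]$ with probability at least $1-2/n$. By \cite{kt}, applied on intervals of unit length, the admissible $g_j$ have a $\delta$-net on $[-b,b]$ of log-cardinality at most $Cb\delta^{-1/\beta}$. Extend its elements by zero. Let $\sF$ consist of all compositions of a decoder in $\mathcal D$ with an additive encoder built from this net. Then $\log|\sF|\le Cbd\delta^{-k/\beta}$. Jensen's inequality for the average over $j$ gives $\min_fD(f)\le C(\delta^2+1/n)$. Since $\rho_n\le C\delta^2$, Theorem \ref{thm_oracle} yields the claim.
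\end{proof}

Here the whole bound, including its constant, depends on the compressed dimension only.

\section{Oracle-type inequalities for sequential prediction}\label{sec_oracle}

This section states the three tools used above. They are proved in Section \ref{app_upper}.

\subsection{Denoising along a trajectory}

\begin{prop}\label{prop_filter}
Let Assumption \ref{ass_noise} hold, and let $X_t=m_t+\eps_t$, $t=1,\dots,T$, with bounded $\sA_{t-1}$-measurable $m_t$. Let $\Theta$ be finite and let $\mu_t^\theta$, $\theta\in\Theta$, be bounded and $\sA_{t-1}$-measurable. Define $w_t$ and $\tilde m_t$ by \eqref{weights}, with $w_0$ uniform. Let $\theta^*$ be a random element of $\Theta$ such that $\mu_t^{\theta^*}$ is $\sA_{t-1}$-measurable for each $t$, and put
\[
B:=\IE\sum_{t=1}^T\|\mu_t^{\theta^*}-m_t\|^2+\frac{4\sigma^2\log|\Theta|}{d}.
\]
Then
\begin{itemize}
\item[(i)] $\IE\sum_{t=1}^T\|\tilde m_t-m_t\|^2\le2B$,
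\item[(ii)] $\IE\sum_{t=1}^T\sum_{\theta}w_{t-1}(\theta)\min\{\|\mu_t^\theta-m_t\|^2,8\sigma^2/d\}\le4B$.
\end{itemize}
\end{prop}

The proof uses the exponential inequalities for Gibbs posteriors from \cite{tzhang}. Part (ii) is the familiar Hellinger-type bound for the predictive weights $w_{t-1}$. Because of the truncation at order $1/d$, it does not give a useful forecast by itself. In part (i), including the current observation removes the truncation.

\subsection{Interpolation with errors in inputs and outputs}

The next result is deterministic.

\begin{prop}\label{prop_interp}
There are a constant $C_1$ and a measurable rule that maps $(x_1,y_1,\dots,x_{t-1},y_{t-1},x_t)$ to a prediction $\hat y_t$, with the following property. Let $T\le n$, $x_t\in\IR^{dr}$ and $y_t\in\IR^d$ with $\|y_t\|\le K$. Let $F\in\sG$, let $f_{dec}$ be as in Assumption \ref{ass_bottleneck}, and let $x_t^\circ\in\sM^r$ be arbitrary. Put
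\[
u_t:=K\|x_t-x_t^\circ\|+\|y_t-F(x_t^\circ)\| .
\]
Then for every $\tau\ge0$,
\[
\sum_{t=1}^T\big(\|\hat y_t-y_t\|-C_1\tau\big)_+^2\le C\Big\{n\rho_n+\sum_{t=1}^Tu_t^2\,\Ii\{u_t>\tau\}\Big\}.
\]
The rule does not depend on $F$, $f_{dec}$, the $x_t^\circ$ or $\tau$.
\end{prop}

Cumulative loss bounds for error-free sequential regression, including Lipschitz classes, are given in \cite{doron}. What we need in addition is that the errors enter additively with a constant factor, and that only the dimension $kr$ of the unknown set $\sM^r$ matters. The proof combines an eluder argument \cite{russo}, experts indexed by sets of mistakes \cite{bendavid}, weighted majority voting \cite{lw}, and a selection of scales in the manner of \cite{lepski}.

\subsection{The deterministic skeleton}

\begin{lem}\label{lem_skeleton}
Let Assumptions \ref{ass_noise}--\ref{ass_smooth} hold. Put $\beps:=(\eps_r,\dots,\eps_1)$, $F(x):=\IE F_0(x+\beps)$ and
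\[
\xi_t:=\|m_{t+1}-F(m_t,\dots,m_{t-r+1})\| .
\]
Then $F\in\sG$, $\xi_t\le2K$, and for all $u\ge0$,
\[
\IP\Big(\xi_t>C\sqrt{\frac{\log(ed)+u}{d}}\Big)\le Ce^{-u}.
\]
\end{lem}

The bottleneck is essential here. A general Lipschitz map, such as the identity, passes the noise on without reducing it.

\section{Conclusion}\label{sec_conclusion}

We have determined, up to logarithmic factors, the minimax forecast error of smooth encoder-decoder autoregressions whose dimension is at least polynomial in the sample size. A bottleneck together with a dimension-free Lipschitz bound is enough to remove the curse of dimension. Neither mixing nor a sparse encoder is needed. Structure in the encoder matters only when $1/d$ is the leading term, and Theorem \ref{thm_oracle} quantifies what it gains.

Several questions remain. We do not know whether the logarithmic factors in Theorem \ref{thm_upper} are necessary, and our lower bound for the second term uses noiseless processes. It is also open for which $d$ the rate \eqref{rate} can be reached in polynomial time, and whether the least squares network estimator of \cite{pr} reaches it.

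\section{Appendix: Proofs of Section \ref{sec_oracle}}\label{app_upper}

\subsection{Denoising}

\begin{proof}[Proof of Proposition \ref{prop_filter}]
Put $\eta:=1/(4\sigma^2)$, $\Delta_t^\theta:=\mu_t^\theta-m_t$ and
\[
L_t^\theta:=|X_t-\mu_t^\theta|_2^2-|\eps_t|_2^2=|\Delta_t^\theta|_2^2-2\langle\eps_t,\Delta_t^\theta\rangle,\qquad Q_t:=\sum_\theta w_{t-1}(\theta)e^{-\eta L_t^\theta}.
\]
Then $w_t(\theta)=w_{t-1}(\theta)e^{-\eta L_t^\theta}/Q_t$, and therefore
\[
\prod_{t=1}^TQ_t=\frac1{|\Theta|}\sum_\theta\exp\Big(-\eta\sum_tL_t^\theta\Big)\ge\frac1{|\Theta|}\exp\Big(-\eta\sum_tL_t^{\theta^*}\Big).
\]
Since $\Delta_t^{\theta^*}$ is $\sA_{t-1}$-measurable, $\IE\langle\eps_t,\Delta_t^{\theta^*}\rangle=0$. Hence
\begin{equation}\label{f1}
-\sum_{t=1}^T\IE\log Q_t\le\eta dB.
\end{equation}
For fixed $\theta$, Assumption \ref{ass_noise} and $2\eta^2\sigma^2=\eta/2$ give
\begin{equation}\label{f2}
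\IE[e^{-\eta L_t^\theta}\,|\,\sA_{t-1}]\le e^{-\eta|\Delta_t^\theta|_2^2/2}.
\end{equation}

(i) By \eqref{f2}, the variable
\[
V_t:=\sum_\theta w_{t-1}(\theta)e^{-\eta L_t^\theta+\eta|\Delta_t^\theta|_2^2/2}=Q_t\sum_\theta w_t(\theta)e^{\eta|\Delta_t^\theta|_2^2/2}
\]
has expectation at most $1$, so $\IE\log V_t\le0$. By Jensen's inequality, $\log V_t\ge\log Q_t+\frac\eta2|\tilde m_t-m_t|_2^2$. Summing over $t$ and using \eqref{f1} proves (i).

(ii) We use Jensen's inequality, \eqref{f2}, and the bounds $e^{-x}\le1-\frac12\min\{x,1\}$ for $x\ge0$ and $\log y\le y-1$. They yield
\[
\IE[\log Q_t\,|\,\sA_{t-1}]\le-\frac12\sum_\theta w_{t-1}(\theta)\min\Big\{\frac\eta2|\Delta_t^\theta|_2^2,1\Big\}=-\frac{\eta d}4\sum_\theta w_{t-1}(\theta)\min\Big\{\|\Delta_t^\theta\|^2,\frac{8\sigma^2}d\Big\}.
\]
Again \eqref{f1} gives the claim.
\end{proof}

\subsection{Interpolation}

Put $p:=kr$. We first bound how often a smooth function can be small at all previous points but large at the next one. The determinant argument is the one used for barycentric spanners in \cite{ak}.

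\begin{lem}\label{lem_eluder}
For $K'\ge1$ there are $A_0,C$, depending only on $K',\gamma,p$, such that the following holds for $\delta\in(0,1]$. Let $z_1,\dots,z_N\in[0,1]^p$, and let $\varphi_1,\dots,\varphi_N:[0,1]^p\to\IR$ have $C^\gamma$-norm at most $K'$. If $|\varphi_t(z_s)|\le3\delta$ for all $s<t$ and $|\varphi_t(z_t)|>A_0\delta$ for all $t$, then
\[
N\le C\delta^{-p/\gamma}\log(e/\delta).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_eluder}]
Split $[0,1]^p$ into $\lceil\delta^{-1/\gamma}\rceil^p$ cubes of side $h\le\delta^{1/\gamma}$. It suffices to show that each cube contains at most $C\log(e/\delta)$ of the points. So assume that all points lie in one cube, with lower corner $z_0$. Let $\psi(z)\in[0,1]^q$ be the vector of all monomials of degree less than $\gamma$ in $(z-z_0)/h$. By Taylor's theorem there are $a_t\in\IR^q$ and $C_2=C_2(K',\gamma,p)$ such that $|a_t|_\infty\le C_2$ and $|\varphi_t(z)-\langle a_t,\psi(z)\rangle|\le C_2\delta$ on the cube.

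Let $S_t$ consist of the $q$ standard basis vectors multiplied by $\delta$ and of the vectors $\psi(z_s)$, $s<t$. Then $|\langle a_t,v\rangle|\le(C_2+3)\delta$ for all $v\in S_t$. Choose $v_1,\dots,v_q\in S_t$ with the largest absolute determinant $\Lambda_t$, and write $\psi(z_t)=\sum_ib_iv_i$. We get
\[
(A_0-C_2)\delta<|\langle a_t,\psi(z_t)\rangle|\le(C_2+3)\delta\sum_{i=1}^q|b_i| .
\]
With $A_0:=C_2+2q(C_2+3)$, it follows that $|b_i|>2$ for some $i$. Replacing $v_i$ by $\psi(z_t)$ shows $\Lambda_{t+1}\ge2\Lambda_t$. Since $\Lambda_1=\delta^q$ and $\Lambda_{N+1}\le q^{q/2}$ by Hadamard's inequality, $N\le q\log_2(\sqrt q/\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_interp}]
Let $\mathbf g:[0,1]^p\to\sM^r$ apply $f_{dec}$ to each of the $r$ blocks, and write $x_t^\circ=\mathbf g(z_t)$. As a map into $(\IR^{dr},|\cdot|_\infty)$, it has $C^\beta$-norm at most $K$. By the chain rule there is $K'=K'(K,\gamma)$ such that $(G-F)\circ\mathbf g$ has $C^\gamma$-norm at most $K'$ for all $G\in\sG$. Take $A_0$ from Lemma \ref{lem_eluder}, and put $A:=\max\{A_0+1,K\}$. Fix a sequence that is dense in $\sG$ for locally uniform convergence. Ties below are broken in a fixed order.

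\emph{Step 1: experts at one scale.} Fix $\delta\in[n^{-1/2},1]$. To each set $I\subset\{1,\dots,n\}$ we attach an expert. At time $t$, it takes the first $G$ in the dense sequence with
\[
\|G(x_s)-y_s\|<2\delta\quad\text{for all }s\in I,\ s<t,
\]
or $G=0$ if there is none, and predicts $G(x_t)$. We call the expert wrong at time $t$ if $\|G(x_t)-y_t\|>A\delta$. We call the time $t$ clean if $u_t\le\delta$. At a clean time, \eqref{lip} gives
\begin{equation}\label{i1}
\big|\,\|G(x_t)-y_t\|-\|(G-F)(x_t^\circ)\|\,\big|\le\delta\qquad\text{for all }G\in\sG .
\end{equation}

Define $I^*$ recursively by including $t$ if $t$ is clean and the expert $I^*\cap\{1,\dots,t-1\}$ is wrong at time $t$. By \eqref{i1} with $G=F$ and by density, the expert $I^*$ always finds an admissible map, which we call $G_t$. For $s<t$ in $I^*$, \eqref{i1} gives $\|(G_t-F)(x_s^\circ)\|\le3\delta$. For $t\in I^*$, it gives $\|(G_t-F)(x_t^\circ)\|>A_0\delta$. Let $\varphi_t$ be the composition of $(G_t-F)\circ\mathbf g$ with a linear functional of norm one that attains the latter norm. Lemma \ref{lem_eluder} shows that
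\begin{equation}\label{i2}
|I^*|\le C\delta^{-p/\gamma}\log n .
\end{equation}
By construction, the expert $I^*$ is wrong only at times that belong to $I^*$ or are not clean.

\emph{Step 2: voting.} Give the expert $I$ the initial weight $n^{-|I|}$. The total weight is $(1+1/n)^n\le e$. At time $t$, consider the closed balls of radius $2A\delta$ around the experts' predictions. Let $\hat y_t^\delta$ be the center of the ball that contains the largest weight of predictions. After $y_t$ is revealed, halve the weights of all wrong experts.

Suppose that the experts who are not wrong carry more than half of the weight. They all lie in the ball around any one of them. So the chosen ball carries more than half of the weight and contains one of them, which implies $\|\hat y_t^\delta-y_t\|\le3A\delta$. We say that the scale $\delta$ fails at time $t$ if this inequality is violated. Each failure therefore multiplies the total weight by at most $3/4$. If $N_\delta$ is the number of failures, comparison with the final weight of $I^*$ gives
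\[
n^{-|I^*|}\,2^{-|I^*|-\#\{t:\,u_t>\delta\}}\le e\,(3/4)^{N_\delta}.
\]
By \eqref{i2},
\begin{equation}\label{i3}
N_\delta\le C\big(\delta^{-p/\gamma}\log^2n+\#\{t:u_t>\delta\}\big).
\end{equation}

\emph{Step 3: combining the scales.} Run Step 2 for all $\delta_j:=2^{-j}\ge n^{-1/2}$, $j\ge0$. Put $\hat y_t:=\hat y_t^{\delta_j}$ for the largest $j$ such that
\[
\|\hat y_t^{\delta_i}-\hat y_t^{\delta_{i-1}}\|\le9A\delta_i\quad\text{for all }1\le i\le j .
\]
If none of $\delta_0,\dots,\delta_j$ fails at time $t$, the selected index is at least $j$, and
\begin{equation}\label{i4}
\|\hat y_t-y_t\|\le3A\delta_j+9A\sum_{i>j}\delta_i\le12A\delta_j .
\end{equation}
All errors are at most $2K\le3A$, so $\delta_0$ never fails.

Put $C_1:=24A$ and $\tau':=\max\{\tau,\sqrt{\rho_n}\}\ge n^{-1/2}$, and note that $(\tau'-\tau)^2\le\rho_n$. If $\tau'>1$, all errors are at most $C_1\tau'$, and the claim follows. Otherwise, let $J$ be the largest index with $\delta_J\ge\tau'$. By \eqref{i4}, at each time either the error is at most $12A\delta_J\le C_1\tau'$, or there is a first failing scale $\delta_j$ with $1\le j\le J$ and the error is at most $C_1\delta_j$. Hence
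\[
\sum_{t=1}^T\big(\|\hat y_t-y_t\|-C_1\tau\big)_+^2\le C_1^2\Big\{n\rho_n+\sum_{j=1}^J\delta_j^2N_{\delta_j}\Big\}.
\]
It remains to insert \eqref{i3}. Summing a geometric series gives
\[
\sum_{j=1}^J\delta_j^2\,\Ii\{u_t>\delta_j\}\le2u_t^2\,\Ii\{u_t>\tau\}.
\]
The term $\log^2(n)\sum_{j\le J}\delta_j^{2-p/\gamma}$ is at most $C\log^3n$ if $p\le2\gamma$. If $p>2\gamma$, it is at most $C\log^2(n)\,\delta_J^{2-p/\gamma}$, and $\delta_J\ge(\log^2(n)/n)^{\gamma/p}$. In both cases it is at most $Cn\rho_n$.
\end{proof}

\subsection{The skeleton}

\begin{proof}[Proof of Lemma \ref{lem_skeleton}]
The bounds that define $\sG$ are preserved under shifts and averages, so $F\in\sG$. Both $m_{t+1}$ and the values of $F$ have norm at most $K$, so $\xi_t\le2K$. By enlarging $C$, we may thus assume $re^{-d/2}\le\frac12$ and $u\le d/2$.

Let $\varphi:\IR^{dr}\to\IR$ be $K$-Lipschitz with respect to $\|\cdot\|$. Applying Assumption \ref{ass_noise} successively to the $r$ independent blocks of $\beps$ gives
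\begin{equation}\label{s1}
\IP(|\varphi(\beps)-\IE\varphi(\beps)|>s)\le2\exp\Big(-\frac{ds^2}{2rK^2\sigma^2}\Big),\qquad s\ge0.
\end{equation}
Assumption \ref{ass_noise} also implies $\IE\|\eps_1\|\le\sigma$, and then $\IP(\|\eps_1\|>2\sigma)\le e^{-d/2}$.

Since $f_{dec}$ is Lipschitz, $\sM$ contains a $d^{-1/2}$-net $\sN$ with $\log|\sN|\le C\log(ed)$. Fix $x\in\sM^r$. By Assumption \ref{ass_smooth}, with probability at least $\frac12$ we have $F_0(x+\beps)=f_0(x+\beps)\in\sM$. So there is $y\in\sN$ such that $\varphi:=\|F_0(x+\cdot)-y\|$ satisfies
\[
\IP(\varphi(\beps)\le d^{-1/2})\ge\frac1{2|\sN|}.
\]
Comparison with \eqref{s1} shows $\IE\varphi(\beps)\le C\sqrt{\log(ed)/d}$. By Jensen's inequality, $\|F(x)-y\|\le\IE\varphi(\beps)$, and hence
\[
\|F_0(x+\beps)-F(x)\|\le\varphi(\beps)+\IE\varphi(\beps).
\]
We apply \eqref{s1} once more, take a union bound over $x\in\sN^r$, and use that $F_0$ and $F$ are Lipschitz. With probability at least $1-2e^{-u}$,
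\[
\sup_{x\in\sM^r}\|F_0(x+\beps)-F(x)\|\le C\sqrt{\frac{\log(ed)+u}d}.
\]
The same holds for $(\eps_t,\dots,\eps_{t-r+1})$ in place of $\beps$. Because of the supremum, we may insert the random point $x=(m_t,\dots,m_{t-r+1})$, although it depends on this noise vector. Finally, $m_{t+1}=F_0(\IX_t)$ outside an event of probability at most $re^{-d/2}\le re^{-u}$.
\end{proof}

\section{Appendix: Proof of the lower bound}\label{app_lower}

We bound the minimax error from below by each of the three terms in Theorem \ref{thm_lower} separately. In each case we use a Bayes risk, which can only decrease when additional information is revealed to the forecaster. Since $d\ge n^a$, we may assume that $d$ is large.

The first two constructions use codes on the torus $\IT^k=\IR^k/\IZ^k$, represented by $[0,1)^k$. Reserve $2k$ disjoint blocks of $b:=\lfloor d/(4k)\rfloor\ge d/(8k)$ coordinates each. At least $d/2$ coordinates remain, and we call them free. Put $\varrho:=4\sigma\sqrt{8k}$. Let $g_0(z)\in\IR^d$ equal $\varrho\cos(2\pi z_j)$ on block $2j-1$, $\varrho\sin(2\pi z_j)$ on block $2j$, and zero on the free coordinates. For $x\in\IR^d$, let $P_jx\in\IR^2$ be the averages of $x$ over the blocks $2j-1$ and $2j$. Let $\zeta(x)\in\IT^k$ be the vector of the polar angles of $P_1x,\dots,P_kx$, divided by $2\pi$ (with angle $0$ at the origin). Then $\zeta(g_0(z))=z$. We consider models in which
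\begin{equation}\label{torus}
f_{dec}=g_0\ \text{on the reserved blocks},\qquad f_{enc}(x_1,\dots,x_r)=G(\zeta(x_1),\dots,\zeta(x_r)).
\end{equation}
The decoder will be periodic, with components of bounded $C^\beta$-norm. The map $G:\IT^{kr}\to\IT^k$ will be an integer linear map plus a periodic function of bounded $C^\gamma$-norm.

Such models satisfy Assumption \ref{ass_smooth} for $K\ge K_0$. Indeed, $|P_jx|_2\le\sqrt{8k}\|x\|$, so $|P_jx|_2\ge\varrho/2$ whenever $x$ is within distance $2\sigma$ of $\sM$. Let $\chi$ be smooth, equal to $0$ on $[0,\varrho/4]$ and to $1$ on $[\varrho/2,\infty)$. Put $F_0(x):=f_0(x)\prod_{j,l}\chi(|P_jx_l|_2)$. This is a function of the $2kr$ block averages whose $C^\gamma$-norm is bounded independently of $d$. The block averages are bounded linear maps for both $\|\cdot\|$ and $|\cdot|_\infty$. Hence $F_0\in\sG$.

\subsection{The decoder term}

Let $\eps_i\sim N(0,\sigma^2I_d)$, $M:=\lceil n^{1/(2\beta+k)}\rceil$ and $h:=1/M$. Let $\psi:\IR^k\to[0,1]$ be smooth, supported in $(0,1)^k$, and equal to $1$ on a set of volume at least $3/4$. In \eqref{torus}, take $G(s_1,\dots,s_r)=2s_1$. On each free coordinate $i$, put
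\[
f_{dec,i}(z):=h^\beta\sum_{\nu\in\{0,\dots,M-1\}^k}\theta_{i\nu}\,\psi(Mz-\nu),
\]
with independent uniform signs $\theta_{i\nu}$. These functions have bounded $C^\beta$-norm.

Let $Z_t:=f_{enc}(\IX_{t-1})$. By the rotation invariance of the noise, $\eta_t:=\zeta(X_t)-Z_t$ is independent of $\sA_{t-1}$. Since $Z_{t+1}=2Z_t+2\eta_t$, there is a stationary solution in which $Z_t$ is uniform on $\IT^k$. Its codes and reserved coordinates are independent of the signs and of the noise on the free coordinates.

For $t\le n$, the difference $Z_{n+1}-Z_t$ equals $(2^{n+1-t}-1)Z_t$ plus a variable independent of $Z_t$. It is therefore uniform on $\IT^k$. Let $\nu$ index the cell of side $h$ that contains $Z_{n+1}$, and let $N$ be the number of $t\le n$ with $Z_t$ in this cell. Then $\IE N\le n(2h)^k$. With probability at least $\frac12$, we have both $N\le4n(2h)^k$ and $\psi(MZ_{n+1}-\nu)=1$.

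Reveal $Z_1,\dots,Z_{n+1}$. For each free $i$, the sign $\theta_{i\nu}$ enters only $N$ Gaussian observations. On the event above, they are equivalent to one observation from $N(\theta_{i\nu}s,1)$ with
\[
s^2\le Nh^{2\beta}/\sigma^2\le2^{k+2}/\sigma^2 .
\]
So the expected posterior variance of $\theta_{i\nu}$ is at least $c$. On the same event, the $i$-th coordinate of $m_{n+1}$ is $h^\beta\theta_{i\nu}$. As half of the coordinates are free, the Bayes risk is at least $ch^{2\beta}\ge c'n^{-2\beta/(2\beta+k)}$.

\subsection{The interpolation term}\label{sec_lb2}

Let $\eps_i=0$ and $f_{dec}=g_0$. Let $L\ge3$ be minimal with $N:=2^{krL}>n$, and put $h:=2^{-L}\ge cn^{-1/(kr)}$. There is an $N$-periodic sequence $(\omega_t)_{t\in\IZ}$ in $\{0,1\}^k$ in which every word of length $rL$ occurs exactly once per period (a de Bruijn sequence, \cite{debruijn}). Put
\[
U_t:=\sum_{i\ge0}2^{-i-1}\omega_{t+ir},\qquad S_t:=(U_{t+r-1},\dots,U_t).
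\]
Then $U_{t+r}=2U_t$ modulo $1$. The point $S_t$ lies in the closed dyadic cube $Q_t$ of side $h$ given by the digits $\omega_t,\dots,\omega_{t+rL-1}$. The cubes $Q_1,\dots,Q_N$ are distinct.

Call $t$ good if $\omega_{s+r}=(1,\dots,1)-\omega_s$ for all $s=t+(L-1)r,\dots,t+(L+1)r-1$. This is a condition on a word of length $3r\le rL$, so the fraction of good times is exactly $2^{-2kr}$. If $t$ is good, the binary digits number $L+1$ and $L+2$ differ in every coordinate of $S_{t-r}$ and $S_t$. These two points then have distance at least $h/4$ from the boundaries of their cubes.

Let $(\theta_t)$ be $N$-periodic, with independent uniform signs at the good times of one period and $\theta_t=0$ at the other times. Put $\alpha:=h^\gamma/16\le h/16$ and $Z_t:=U_t+\alpha\theta_t\mathbf e_1$, where $\mathbf e_1$ is the first unit vector. Let $\psi_t$ be a fixed smooth bump rescaled to $Q_t$. It equals $1$ at the points of $Q_t$ with distance at least $3h/16$ from the boundary, and it vanishes except at points of $Q_t$ with distance more than $h/8$ from the boundary. Define
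\[
G(s_1,\dots,s_r):=2s_r+\alpha\sum_{t=1}^N(\theta_{t+r}-2\theta_t)\,\psi_t(s_1,\dots,s_r)\,\mathbf e_1 .
\]
The bumps have disjoint supports, so the second summand has bounded $C^\gamma$-norm.

The point $(Z_{t+r-1},\dots,Z_t)$ is within $h/16$ of $S_t$, so all bumps other than $\psi_t$ vanish there. If $\theta_{t+r}-2\theta_t\ne0$, then $t$ or $t+r$ is good, and $\psi_t$ equals $1$ there. It follows that
\[
G(Z_{t+r-1},\dots,Z_t)=Z_{t+r}\qquad\text{for all }t .
\]
Thus $X_i:=g_0(Z_{i+V})$, with $V$ uniform on $\{1,\dots,N\}$, is a stationary solution of \eqref{model}.

Reveal $V$. With probability $2^{-2kr}$, the time $V+n+1$ is good. Since $N>n$, its sign is then independent of $X_1,\dots,X_n$. The two possible values of $m_{n+1}$ have squared distance $4(b/d)\varrho^2\sin^2(2\pi\alpha)\ge c\alpha^2$. So the Bayes risk is at least $ch^{2\gamma}\ge c'n^{-2\gamma/(kr)}$.

\subsection{The encoder term}

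In this part, constants may depend on $a$. Let $\eps_i\sim N(0,\sigma^2I_d)$, $\ell:=\lceil2/a\rceil$ and $b:=\lfloor d/(\ell+1)\rfloor$. For large $n$ we have $b^\ell\ge2n$. Take disjoint blocks $J_0,\dots,J_\ell$ of $b$ coordinates each. For $x\in\IR^d$, put
\[
\Phi(x):=\bigotimes_{l=1}^\ell\big(\sin(x_j/\sigma)\big)_{j\in J_l}\in\IR^{b^\ell},\qquad T_\theta(x):=b^{-(\ell+1)/2}\langle\theta,\Phi(x)\rangle,
\]
with the prior $\theta\sim N(0,I_{b^\ell})$.

Let $\Omega$ be the event that $|\langle\theta,v_1\otimes\dots\otimes v_\ell\rangle|\le C_\ell\sqrt b$ for all unit vectors $v_l\in\IR^b$. The supremum over unit vectors is at most twice the maximum over $\frac1{2\ell}$-nets of the sphere, and such nets exist with at most $(1+4\ell)^b$ points. A union bound gives $\IP(\Omega^c)\le e^{-b}$ for a suitable constant $C_\ell$. On $\Omega$, for arbitrary vectors $v_l$,
\[
b^{-(\ell+1)/2}|\langle\theta,v_1\otimes\dots\otimes v_\ell\rangle|\le C_\ell\prod_{l=1}^\ell\frac{|v_l|_2}{\sqrt b}\le C_\ell\prod_{l=1}^\ell|v_l|_\infty .
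\]
Hence on $\Omega$ we have $|T_\theta|\le C_\ell$, and both the $C^\gamma$-norm of $T_\theta$ and its Lipschitz constant for $\|\cdot\|$ are bounded independently of $d$.

Let $f_{dec}(z)$ equal $z_1$ on $J_0$ and zero elsewhere, and let
\[
f_{enc}(x_1,\dots,x_r):=\big(\tfrac12+\kappa T_\theta(x_1),0,\dots,0\big).
\]
For a small constant $\kappa>0$, Assumptions \ref{ass_bottleneck} and \ref{ass_smooth} hold on $\Omega$. The coordinates outside $J_0$ are pure noise. So the stationary solution has $m_{t+1}$ equal to $\frac12+\kappa T_\theta(\eps_t)$ on $J_0$ and zero elsewhere. We use this formula to define the data on $\Omega^c$ as well.

Reveal $\eps_0,\dots,\eps_n$ and $T_\theta(\eps_0),\dots,T_\theta(\eps_{n-1})$, which determine $X_1,\dots,X_n$. The posterior variance of $\langle\theta,\Phi(\eps_n)\rangle$ is the squared Euclidean distance of $\Phi(\eps_n)$ from the span of $\Phi(\eps_0),\dots,\Phi(\eps_{n-1})$. The vector $\Phi(\eps_n)$ is independent of this span. Its second moment matrix is $v^\ell I$, where $v:=\IE\sin^2(\eps_{11}/\sigma)>0$. The expected squared distance is therefore at least $v^\ell(b^\ell-n)$. So every estimator $\hat T$ satisfies
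\begin{equation}\label{l1}
\IE\big(\hat T-T_\theta(\eps_n)\big)^2\ge\frac{v^\ell}{2b}.
\end{equation}

Given a forecast $\hat X$, let $\bar X$ be its average over $J_0$, and let $\hat T$ be $(\bar X-\frac12)/\kappa$ truncated to $[-C_\ell,C_\ell]$. On $\Omega$,
\[
\|\hat X-m_{n+1}\|^2\ge\frac bd\,\kappa^2\big(\hat T-T_\theta(\eps_n)\big)^2 .
\]
Given $\eps_n$, the variable $T_\theta(\eps_n)$ is centered Gaussian with variance at most $1/b$. By the Cauchy-Schwarz inequality, the contribution of $\Omega^c$ to the left-hand side of \eqref{l1} is at most $Ce^{-b/2}$. Consequently,
\[
\sup_{\sP_d}R_n(\hat X)\ge\frac bd\,\kappa^2\Big(\frac{v^\ell}{2b}-Ce^{-b/2}\Big)\ge\frac cd
\]
for large $d$. This completes the proof of Theorem \ref{thm_lower}. \qed

\begin{thebibliography}{99}
\bibitem{debruijn} T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28, 1951.
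\bibitem{ak} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74, 2008.
\bibitem{bauer} B. Bauer and M. Kohler. On deep learning as a remedy for the curse of dimensionality in nonparametric regression. \emph{Ann. Statist.} 47, 2019.
\bibitem{bendavid} S. Ben-David, D. P\'al and S. Shalev-Shwartz. Agnostic online learning. \emph{COLT}, 2009.
\bibitem{deb} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.
\bibitem{doron} I. Doron-Arad, I. Mehalel and E. Mossel. Online realizable regression and applications for ReLU networks. arXiv:2602.19172.
\bibitem{feng} Y. Feng. Optimal estimation of large-dimensional nonlinear factor models. arXiv:2311.07243.
\bibitem{han} Y. Han, S. Jana and Y. Wu. Optimal prediction of Markov chains with and without spectral gap. arXiv:2106.13947.
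\bibitem{kt} A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
\bibitem{kurisu} D. Kurisu, R. Fukami and Y. Koike. Adaptive deep learning for nonlinear time series models. \emph{Bernoulli} 31, 2025.
\bibitem{ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{lepski} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.
\bibitem{lw} N. Littlestone and M. K. Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.} 108, 1994.
\bibitem{ma} M. Ma and A. Safikhani. Theoretical analysis of deep neural networks for temporally dependent observations. \emph{NeurIPS}, 2022.
\bibitem{pr} N. Phandoidaen and S. Richter. Forecasting time series with encoder-decoder neural networks. arXiv:2009.08848.
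\bibitem{russo} D. Russo and B. Van Roy. Eluder dimension and the sample complexity of optimistic exploration. \emph{NeurIPS}, 2013.
\bibitem{sh} J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48, 2020.
\bibitem{shen} Z. Shen and D. Xiu. Deep autoencoders for nonlinear factor models: theory and applications. Working paper, University of Chicago.
\bibitem{stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem{yb} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\bibitem{tzhang} T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34, 2006.
\bibitem{zhangli} Y. Zhang, S. Talebi and N. Li. Learning low-dimensional latent dynamics from high-dimensional observations: non-asymptotics and lower bounds. arXiv:2405.06089.
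\bibitem{ziemann} I. Ziemann and S. Tu. Learning with little mixing. \emph{NeurIPS}, 2022.
\end{thebibliography}

\end{document}
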